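\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{A one-line formula for Kakeya sets with small neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fern\'andez-Delgado and de la Salle, and Altaf, proved that there are Kakeya sets in $\R^d$ whose $\delta$-neighborhoods have volume $O(|\log\delta|^{-(d-1)})$. We write down such a set using the series $\sum_k\pm2^{-k}(t-\sin\log k)$ and prove the bound in half a page, by estimating the tail of this series. In separate sections we give short proofs of Altaf's two other results, and strengthen the one on truncated Nikodym sets.
\end{abstract}

\section{Introduction}

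A \emph{Kakeya set} in $\R^d$ is a null set that contains a unit segment in every direction. We write $|A|$ for the Lebesgue measure of a set $A$ and $A(\delta)$ for its open $\delta$-neighborhood. Logarithms are natural unless a base is shown.

For $t\in\R$ let
\begin{equation}\label{def}
 S_t=\Big\{\sum_{k=1}^\infty\pm\frac{t-\sin(\log k)}{2^k}\Big\}\subset\R,
\end{equation}
where all choices of signs are allowed. For $d\ge2$ let
\[
 E=\{(x_1,\dots,x_{d-1},t):\ |t|\le\tfrac12,\ \ x_1,\dots,x_{d-1}\in S_t\}.
\]
Let $K$ be the union, over $1\le i\le d$, of the images of $E$ under the exchange of the $i$th and the last coordinate.

\begin{theorem}\label{main}
The set $K$ is a compact Kakeya set in $\R^d$, and
\[
 |K(\delta)|\le 2d\,\Big(\frac{6000}{\log(1/\delta)}\Big)^{d-1}
 \qquad\text{for all }0<\delta\le\tfrac12 .
\]
\end{theorem}

This is the main theorem of Altaf \cite[Theorem 1.1]{A}, with an explicit set, an explicit constant and an explicit range of $\delta$.

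\paragraph{Previous results.}
In the plane the bound is due to Keich \cite{K}, and it is sharp by C\'ordoba \cite{C}. In higher dimensions Craig obtained it with an extra factor $(\log\log(1/\delta))^{d-1}$, as reported in \cite{FS}. We know of two proofs of the full bound, which is conjectured to be optimal.
\begin{itemize}
\item Fern\'andez-Delgado and de la Salle \cite{FS} build a higher-dimensional Perron tree for each scale, by repeatedly cutting and translating pyramids. A further argument turns these single-scale sets into one set that works at all scales. (Their method also gives tube configurations for Fourier multiplier problems, which we do not consider.)
\item Altaf \cite{A}, building on Lai and Wong \cite{LW}, takes as slices the products of projections of $d-1$ independent random Cantor sets. The key input is an adaptation of the Peres--Solomyak estimate \cite{PS} for expected projection lengths, whose proof is not reproduced there. An induction with conditional expectations then handles all scales.
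\end{itemize}

\paragraph{What is new, and what is borrowed.}
Our proof of Theorem~\ref{main} is Section~\ref{proof}. It has no iterative construction, no probability, no projection theorem and no passage from one scale to all scales. It uses nothing from the papers cited.

The underlying idea is to let the $k$th digit of the slope have no effect at a height $a_k$ that varies slowly with $k$. This idea comes from the planar constructions of Sawyer \cite{S}, Keich \cite{K} and especially Bishop \cite{B}. Summation by parts turns Bishop's sawtooth series into a digit series like \eqref{def}, and a sequence $a_k$ defined in dyadic blocks gives the sharp planar bound; see also \cite[Chapter 9]{BP}. Taking products slice by slice is as in \cite{A}.

We add two things. First, the digit method controls \emph{every} slice, so the slice bound can simply be raised to the power $d-1$. This makes both the polytope geometry of \cite{FS} and the randomness of \cite{A} unnecessary. Second, the closed form \eqref{def} shortens the planar argument itself. No piecewise linear approximants, telescoping or closure are needed. The function $\sin\log s$ takes every value in $[-1,1]$ on every interval $[e^{-2\pi}L,L]$, and it moves with speed at most $1/s$. These two facts handle all heights and all scales at once.

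\medskip
Sections~\ref{nik} and~\ref{random} are not needed for Theorem~\ref{main}. They treat the remaining results of \cite{A}. Section~\ref{nik} shows that the lower limit bounded below by $c/\eps$ in \cite[Theorem 1.2]{A} is in fact infinite. Section~\ref{random} gives a self-contained proof that the random sets of \cite{A} satisfy the volume bound almost surely.

\section{Proof of Theorem \ref{main}}\label{proof}

\paragraph{Segments.}
For fixed signs, the sum in \eqref{def} is an affine function of $t$ with slope $\sum_k\pm2^{-k}$. By binary expansion these slopes fill exactly $[-1,1]$. So $E$ contains a segment of length at least $1$ in the direction $(v,1)$ for every $v\in[-1,1]^{d-1}$. Every nonzero vector takes this form after we divide it by a coordinate of largest modulus and exchange that coordinate with the last. Hence $K$ contains a unit segment in every direction.

The series converges uniformly for $|t|\le\frac12$, so $E$ is a continuous image of the compact space $(\{\pm1\}^{\mathbb N})^{d-1}\times[-\frac12,\frac12]$. Thus $K$ is compact.

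\paragraph{One slice.}
Let $|t|\le1$ and $L=\log_4(1/\delta)$. Choose a real number $s\in[e^{-2\pi}L,L]$ with $\sin\log s=t$, and put $n=\lfloor s\rfloor$. For integers $k>n$, the mean value theorem gives $|t-\sin\log k|\le(k-s)/s\le(k-n)/s$. Therefore
\[
 \sum_{k>n}\frac{|t-\sin\log k|}{2^k}\le\sum_{k>n}\frac{k-n}{2^ks}=\frac{2}{2^ns}.
\]
Also $\delta\le4^{-s}\le1/(2^ns)$, because $2^s\ge2^n$ and $2^s\ge s$. The sum of the first $n$ terms in \eqref{def} takes at most $2^n$ values. So $S_t(2\delta)$ is covered by $2^n$ intervals of radius $4/(2^ns)$, and
\[
 |S_t(2\delta)|\le\frac8s\le\frac{8e^{2\pi}\log4}{\log(1/\delta)}\le\frac{6000}{\log(1/\delta)}.
\]

\paragraph{Volume.}
Let $(x_1,\dots,x_{d-1},t)\in E(\delta)$. Then $|t|\le1$, and each $x_j$ is within $\delta$ of $S_{t'}$ for some $t'$ with $|t-t'|<\delta$. All slopes lie in $[-1,1]$, so $x_j\in S_t(2\delta)$. Hence
\[
 |K(\delta)|\le d\,|E(\delta)|\le d\int_{-1}^1|S_t(2\delta)|^{d-1}\,dt
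 \le2d\,\Big(\frac{6000}{\log(1/\delta)}\Big)^{d-1}.
\]
Letting $\delta\to0$ gives $|K|=0$. \qed

\section{Truncated Nikodym sets}\label{nik}

As in \cite{A}, let $z:[0,1]^2\to\R$ be Lebesgue measurable, and put
\begin{align*}
 N&=\{p+t(z(p),1):p\in[0,1]^2,\ 0<t\le1\},\\
 N_\eps&=\{p+t(z(p),1):p\in[0,1]^2,\ \eps\le t\le1\}.
\end{align*}
Theorem 1.2 of \cite{A} states that if $|N|=0$, then $\liminf_{\delta\downarrow0}\log(1/\delta)|N_\eps(\delta)|\ge c/\eps$ for $0<\eps\le\frac12$, with an absolute constant $c>0$. More is true.

\begin{theorem}\label{nikthm}
If $|N|=0$ and $0<\eps\le\frac12$, then $\log(1/\delta)\,|N_\eps(\delta)|\to\infty$ as $\delta\downarrow0$.
\end{theorem}

Like Altaf, we apply C\'ordoba's $L^2$ argument to segments starting at several heights. The gain comes from noticing that these heights need not be $\eps$-separated, so we can use as many as we like. Bounded convergence replaces Lusin's theorem and the discretization in \cite{A}.

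\begin{proof}
Fix $m\ge1$. By Fubini's theorem there are heights $0<h_1<\dots<h_m<\frac14$ such that $z(\cdot,h_i)$ is measurable and $A_i=\{x:(x,h_i)\in N\}$ is null. Choose compact sets $F_i\subset[0,1]\setminus A_i$ with $|F_i|\ge\frac12$. For $p\in F_i$ put
\[
 \ell_{i,p}(y)=p+(y-h_i)z(p,h_i),\qquad
 T_{i,p}=\{(x,y):\tfrac34\le y\le1,\ |x-\ell_{i,p}(y)|<\delta\}.
\]
Each tube $T_{i,p}$ has area $\delta/2$. It lies in $N_\eps(\delta)$, since $\frac12\le y-h_i\le1$ on it. We claim that
\begin{equation}\label{overlap}
 |T_{i,p}\cap T_{j,q}|\le\frac{20\delta^2}{\delta+D},
 \qquad\text{where } D=|\ell_{i,p}(h_j)-q|.
\end{equation}
This is clear if $D\le4\delta$ or if the tubes are disjoint. Otherwise the affine function $g=\ell_{i,p}-\ell_{j,q}$ has $|g(h_j)|=D$, and $|g|<2\delta<D/2$ somewhere in $[\frac34,1]$. So $|g'|\ge D/2$, and the heights where $|g|<2\delta$ form an interval of length at most $8\delta/D$. The intersection therefore has area at most $16\delta^2/D$, which gives \eqref{overlap}.

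Let $f=\delta^{-1}\sum_i\int_{F_i}\mathbf 1_{T_{i,p}}\,dp$. Then $f$ vanishes outside $N_\eps(\delta)$ and $\int f\ge m/4$. By \eqref{overlap} and symmetry,
\[
 \int f^2\le40\sum_{i\le j}\int_{F_i}U_{ij}(p)\,dp,
 \qquad
 U_{ij}(p)=\int_{F_j}\frac{dq}{\delta+|\ell_{i,p}(h_j)-q|}\le2\log\Big(1+\frac1\delta\Big).
\]
If $i<j$, then $\ell_{i,p}(h_j)\in A_j$ by the definition of $N$. This point has positive distance from the compact set $F_j$, so for each $p$ the quantity $U_{ij}(p)$ stays bounded as $\delta\downarrow0$. Bounded convergence, applied to $U_{ij}/\log(1/\delta)$, shows that the terms with $i<j$ are $o(\log(1/\delta))$. Thus $\int f^2\le(80m+o(1))\log(1/\delta)$.

By Cauchy--Schwarz, $|N_\eps(\delta)|\ge(\int f)^2/\int f^2$. Hence
\[
 \liminf_{\delta\downarrow0}\ \log(1/\delta)\,|N_\eps(\delta)|\ge\frac{(m/4)^2}{80m}=\frac m{1280}.
\]
Since $m$ is arbitrary, the theorem follows.
\end{proof}

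\section{The random sets}\label{random}

Altaf supplements the main theorem with an almost sure statement about the following model. Start from $C^0=[0,1]^2$. To obtain $C^{k+1}$, divide each square of $C^k$ into a $4\times4$ grid and keep one square in each of its four columns, uniformly and independently. Let $C=\bigcap_kC^k$ and $P_t(x,y)=tx+y$. Given copies $C_1,\dots,C_{d-1}$ of $C$, put
\[
 R=\{(x_1,\dots,x_{d-1},t):0\le t\le1,\ x_j\in P_t(C_j)\text{ for all }j\}.
\]
This set contains a unit segment in each direction $(v,1)$ with $v\in[0,1]^{d-1}$.

\begin{proposition}[Altaf]
Almost surely, $|R(\delta)|=O_d\big((\log(1/\delta))^{-(d-1)}\big)$ for all sufficiently small $\delta$.
\end{proposition}

Step 1 below uses the percolation viewpoint of \cite{PS}, with a direct calculation. Step 2 uses the passage from $n$ to $2n$ in \cite{A}. The copies $C_j$ need not be independent.

\begin{proof}
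\emph{Step 1: $\mathbb E|P_t(C^n)|\le16/n$ for $0\le t\le1$.}
Fix $u$ such that the line $\Lambda=\{tx+y=u\}$ contains no vertex of any $4$-adic grid. This excludes countably many $u$. Then $\Lambda$ meets at most two squares in each column of each grid.

For a grid square $Q\subset[0,1]^2$ of generation $k\le n$, let $r_Q$ be the probability, given that $Q$ is kept, that all its kept subsquares of generation $n$ miss $\Lambda$. Note that $r_Q=1$ if $Q$ misses $\Lambda$. For $k<n$, independence shows that $r_Q$ is the product, over the four columns of $Q$, of the mean of the four values $r_{Q'}$ in that column. Two of these values equal $1$. If the others are $a$ and $b$, the mean is $\frac{2+a+b}4\ge\big(\frac{1+a}2\cdot\frac{1+b}2\big)^{1/2}$. So
\[
 r_Q\ge\prod_{Q'}\Big(\frac{1+r_{Q'}}2\Big)^{1/2},
\]
where $Q'$ runs over the $16$ children of $Q$.

Let $g_k=\prod_Qr_Q^{1/(2\cdot4^k)}$, the product being over generation $k$. At most $M=2\cdot4^{k+1}$ of the values in generation $k+1$ differ from $1$. List them as $r_1,\dots,r_M$, padding with ones. By H\"older's inequality,
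\[
 g_k\ge\prod_{i=1}^M\Big(\frac{1+r_i}2\Big)^{2/M}\ge\Big(\frac{1+g_{k+1}}2\Big)^2 .
\]
Thus $p_k=1-g_k$ satisfies $p_k\le p_{k+1}-p_{k+1}^2/4$. It follows that $1/p_k\ge1/p_{k+1}+1/4$, with the convention $1/0=\infty$, and so $p_0\le4/n$. The line $\Lambda$ therefore meets $C^n$ with probability $1-g_0^2\le8/n$. Integrating over $u\in[0,2]$ completes Step 1.

\emph{Step 2: an almost sure bound.}
By subadditivity and scaling, $|P_t(C^{2n})|$ is at most the mean of $4^n$ independent copies of $|P_t(C^n)|$, one for each square of $C^n$. These take values in $[0,2]$, so their mean has standard deviation at most $2^{-n}$. By Step 1,
\[
 Z_n=\int_0^1\big(|P_t(C^{2n})|-16/n\big)_+\,dt
 \qquad\text{satisfies}\qquad \mathbb EZ_n\le2^{-n}.
\]
Hence $\sum_n n^{d-1}Z_n<\infty$ almost surely. The function $a\mapsto a^{d-1}$ is $d2^d$-Lipschitz on $[0,2]$, so almost surely, for all large $n$,
\begin{equation}\label{moment}
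 \int_0^1|P_t(C^{2n})|^{d-1}\,dt\le(16/n)^{d-1}+d2^dZ_n=O_d(n^{1-d}).
\end{equation}

\emph{Step 3: the volume.}
Choose $n$ with $16^{-n-1}<\delta\le16^{-n}$. As in Section~\ref{proof}, the slice of $R(\delta)$ at height $t\in[0,1]$ lies in the product of the $2\delta$-neighborhoods of the sets $P_t(C_j^{2n})$. The components of these sets have length at least $16^{-n}$, so passing to the neighborhood multiplies each measure by at most $5$. By H\"older's inequality and \eqref{moment}, the heights in $[0,1]$ contribute volume $O_d(n^{1-d})$. The remaining heights contribute $O_d(\delta)$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{A} I. Altaf, \emph{On the measure of neighborhoods of Kakeya and truncated Nikodym sets}, arXiv:2611.30622 (2026).
\bibitem{B} C. J. Bishop, \emph{Another Besicovitch--Kakeya set}, note, \url{https://www.math.stonybrook.edu/~bishop/papers/kakeya.pdf}.
\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.
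\bibitem{C} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.
\bibitem{FS} R. J. Fern\'andez-Delgado and M. de la Salle, \emph{A construction of Kakeya sets in arbitrary dimension}, arXiv:2607.14824 (2026).
\bibitem{K} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999), 213--221.
\bibitem{LW} C.-K. Lai and A. Wong, \emph{A non-sticky Kakeya set of Lebesgue measure zero}, preprint (2025).
\bibitem{PS} Y. Peres and B. Solomyak, \emph{How likely is Buffon's needle to fall near a planar Cantor set?}, Pacific J. Math. 204 (2002), 473--496.
\bibitem{S} E. Sawyer, \emph{Families of plane curves having translates in a set of measure zero}, Mathematika 34 (1987), 69--76.
\end{thebibliography}
\end{document}
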